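\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\HH}[1]{{\rm H}(#1)}
\newcommand{\POT}[1]{{\mathcal P}(#1)}
\newcommand{\Col}[2]{{\rm Col}({#1},{#2})}
\newcommand{\otp}[1]{{\rm otp}(#1)}
\newcommand{\LL}{{\rm L}}
\newcommand{\VV}{{\rm V}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\AD}{{\rm AD}}
\newcommand{\PFA}{{\sf PFA}}
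\newcommand{\MM}{{\sf MM}}
\newcommand{\PPP}{{\mathbb P}}
\newcommand{\QQQ}{{\mathbb Q}}
\newcommand{\RRR}{{\mathbb R}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\bS}{\mathbf{\Sigma}_1}

\title{Strong partition properties for simply definable colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\"ucke derived from each of four large cardinal assumptions and forcing axioms that colourings of the finite subsets of $\omega_1$ have homogeneous clubs whenever they are $\Sigma_1$-definable from $\omega_1$ and a real. For each of these assumptions, we determine how far the exponent can be raised. Three of them yield all countable exponents, and the remaining one does not yield the exponent $\omega$. Our main result reaches the largest possible exponent: if $\Diamond$ holds and there is a measurable cardinal above a Woodin cardinal, then the strong partition relation $\omega_1\rightarrow(\omega_1)^{\omega_1}$ holds for all such definable colourings. This relation is compatible with the Proper Forcing Axiom, but Martin's Maximum and Woodin's Axiom $(*)$ refute it. Finally, we prove its analogue at every regular limit of measurable cardinals, and we show that one such cardinal is its exact consistency strength.
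\end{abstract}

\maketitle

\section{Introduction}

A theorem of Martin shows that the \emph{Axiom of Determinacy} $\AD$ implies the \emph{strong partition relation} $\omega_1\rightarrow(\omega_1)^{\omega_1}$: for every colouring of the uncountable subsets of $\omega_1$ with two colours, there is an uncountable set whose uncountable subsets all have the same colour (see \cite{Jackson}). The Axiom of Choice refutes all partition relations with infinite exponents, but the counterexamples are built from well-orderings. One may therefore hope that strong extensions of $\ZFC$ restore these relations for simply definable colourings.

For finite exponents, this was established by L\"ucke. The main result of \cite{Luecke} on $\omega_1$ concerns the following assumptions, whose labels we keep throughout.
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
 \item Some Woodin cardinal lies below a measurable cardinal.
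 \item A measurable cardinal exists and $\omega_1$ carries a precipitous ideal.
 \item The nonstationary ideal on $\omega_1$ is precipitous and \emph{Bounded Martin's Maximum} holds.
 \item Woodin's Axiom $(*)$.
\end{enumerate}
By \cite[Theorem 5.1]{Luecke}, each of them provides a homogeneous club for every colouring $\map{c}{[\omega_1]^k}{\gamma}$, with $k<\omega$ and $\gamma<\omega_1$, that is $\Sigma_1(\omega_1,z)$-definable for some $z\in\HH{\omega_1}$. Here a function is \emph{$\Sigma_1(\kappa,z)$-definable} if its graph is defined in $\VV$ by a $\Sigma_1$-formula with parameters $\kappa$ and $z$.

We extend this property to arbitrary exponents. Let $[X]^\alpha$ denote the set of all subsets of order-type $\alpha$ of a set of ordinals $X$. A set of ordinals is \emph{discrete} if it contains none of its limit points.

\begin{definition}
 Let $\kappa$ be an uncountable regular cardinal and let $0<\alpha\leq\kappa$.
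 \begin{enumerate}[leftmargin=0.9cm]
  \item A club $C$ in $\kappa$ is \emph{homogeneous} for a function $c$ with domain $[\kappa]^\alpha$ if $c$ is constant on the discrete elements of $[C]^\alpha$.
  \item The cardinal $\kappa$ has the \emph{$\bS$-club property of exponent $\alpha$} if for all $\gamma<\kappa$ and $z\in\HH{\kappa}$, every $\Sigma_1(\kappa,z)$-definable function $\map{c}{[\kappa]^\alpha}{\gamma}$ has a homogeneous club.
 \end{enumerate}
\end{definition}

The restriction to discrete sets is vacuous for $\alpha\leq\omega$ and obviously necessary for $\alpha>\omega$. If $H$ is the set of isolated points of a homogeneous club, then $c$ is constant on all of $[H]^\alpha$. Thus the property implies the usual relation $\kappa\rightarrow(\kappa)^\alpha_\gamma$ for these colourings. It becomes stronger as $\alpha$ grows, and the \emph{$\bS$-club property} of \cite{Luecke} is its restriction to finite exponents.

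\begin{theorem}\label{theorem:Main}
 \begin{enumerate}[leftmargin=0.9cm]
  \item If {\rm(i)} and $\Diamond$ hold, then $\omega_1$ has the $\bS$-club property of exponent $\omega_1$.
  \item Each of {\rm(i)}, {\rm(iii)} and {\rm(iv)} implies that $\omega_1$ has the $\bS$-club property of every countable exponent.
  \item Each of {\rm(iii)} and {\rm(iv)} implies that $\omega_1$ does not have the $\bS$-club property of exponent $\omega_1$.
  \item If $\ZFC+{\rm(ii)}$ is consistent, then it does not prove that $\omega_1$ has the $\bS$-club property of exponent $\omega$.
 \end{enumerate}
\end{theorem}

The third statement shows that $\Diamond$ cannot be omitted from the first, even in the presence of much larger cardinals (see Corollary \ref{corollary:Independence}). The measurable cardinal cannot be omitted either, because $\Diamond$ holds in $M_1$ and the property fails there already for pairs \cite[Corollary 5.3]{Luecke}. We also compute the exact strength of the strongest of our properties.

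\begin{theorem}\label{theorem:Strength}
 The following statements are equiconsistent over $\ZFC$:
 \begin{enumerate}[leftmargin=0.9cm]
  \item There is an inaccessible limit of measurable cardinals.
  \item Some uncountable regular cardinal $\kappa$ has the $\bS$-club property of exponent $\kappa$.
  \item $\omega_1$ has the $\bS$-club property of exponent $\omega_1$.
 \end{enumerate}
\end{theorem}

L\"ucke, Schindler and Schlicht \cite{LSS} used Woodin's generic iterations to show that, under (i) or (iii), $\Sigma_1(\omega_1)$-definable sets of reals are $\Sigma^1_3$. If one also assumes $\AD^{\LL(\RRR)}$, then the result for countable exponents follows at once from this and Martin's theorem. The exponent $\omega_1$ is different, because our colourings are defined on all subsets of $\omega_1$, including those that lie in no model of $\AD$. Our approach is to find a single set $Z\subseteq\omega_1$ such that generic iterations can move initial segments of $Z$ onto any sufficiently thin set. One ingredient is an iteration that moves measurable cardinals onto prescribed ordinals. Iterations of this kind are used by Welch \cite{Welch} to show that the models $\LL[P]$ have the same theory for all sufficiently thin closed unbounded classes $P$. Iterated ultrapowers were applied to $\Sigma_1$-definability at limits of measurable cardinals in \cite[Section 7]{Luecke} and by L\"ucke and M\"uller in \cite{LM}.

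Section \ref{section:Iterations} contains the facts on iterations that we need. Sections \ref{section:Countable} and \ref{section:Uncountable} prove the positive parts of Theorem \ref{theorem:Main}, and Section \ref{section:Failures} proves the negative parts. Section \ref{section:Limits} treats limits of measurable cardinals and proves Theorem \ref{theorem:Strength}. Section \ref{section:Questions} lists some remaining problems.

\section{Iterations}\label{section:Iterations}

We start with a framework that covers both ordinary and generic ultrapowers.

\begin{definition}
 A \emph{system} is a pair $\langle M,e\rangle$ such that $M$ is a transitive model of $\ZFC$ (a set or an inner model), $e=\langle\PPP,\dot E\rangle\in M$ and, in $M$, the partial order $\PPP$ forces that $\dot E$ is an extender over the ground model with well-founded ultrapower.

 An \emph{iteration of length $\lambda$} of this system consists of models $\seq{M_\xi}{\xi\leq\lambda}$ with $M_0=M$ and commuting elementary embeddings $\map{j_{\xi,\zeta}}{M_\xi}{M_\zeta}$. Here $M_{\xi+1}$ is the ultrapower of $M_\xi$ by the evaluation of $j_{0,\xi}(\dot E)$ under some $M_\xi$-generic filter on $j_{0,\xi}(\PPP)$, and direct limits are taken at limit stages. Well-founded models are identified with their transitive collapses. The system is \emph{iterable} if all models in its iterations of countable length are well-founded.
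\end{definition}

A set $\calU\in M$ of normal measures of $M$ gives a system $\langle M,\calU\rangle$, using the atomic partial order that selects an element of $\calU$. Its iterations are called \emph{linear}. Given systems $\langle M,e_0\rangle$ and $\langle M,e_1\rangle$, the lottery sum yields a system $\langle M,e_0\oplus e_1\rangle$ whose iterations may use either component at each step.

The next two lemmas are versions of standard results of Woodin (see \cite[Section 3.1]{Woodin}).

\begin{lemma}\label{lemma:Iterability}
 If $\langle M,e\rangle$ is a system and $M$ is an inner model, then all its iterations, of any length, are well-founded. If moreover $\theta$ is inaccessible in $M$ and $e\in\VV_\theta^M$, then $\langle\VV_\theta^M,e\rangle$ is iterable.
\end{lemma}

\begin{proof}
 Call $\theta$ large if, in $M$, it is regular and greater than $2^{\vert{\rm tc}(e)\vert}$. For large $\theta$, the iterations of $\HH{\theta}^M$ are exactly the restrictions of iterations of $M$. So it suffices to prove the first statement.

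 If it fails, take the lexicographically least triple $\langle\lambda,\theta,\eta\rangle$ such that $\theta$ is large, $\eta<\theta$ and, in some generic extension, there is an iteration of $\HH{\theta}^M$ of length $\lambda$ whose last model is ill-founded below the image of $\eta$. By $\Sigma^1_1$-absoluteness, it is enough to consider collapse extensions of $M$ here. Hence the triple is definable in $M$ from $e$. Fix a witnessing iteration and extend it to $M$. Then $\lambda$ is a limit ordinal and all earlier models are well-founded. Choose $\xi<\lambda$ and $\eta'<j_{0,\xi}(\eta)$ such that $j_{\xi,\lambda}(\eta')$ is in the ill-founded part. The rest of the iteration shows that $\langle\lambda-\xi,j_{0,\xi}(\theta),\eta'\rangle$ is such a triple for $M_\xi$. It precedes $j_{0,\xi}(\langle\lambda,\theta,\eta\rangle)$, contradicting elementarity.
\end{proof}

If $M$ is a set, then an infinite ordinal $\eta$ is a \emph{closure point} of $\langle M,e\rangle$ if $\eta$ is closed under ordinal multiplication and the last model of every iteration of length less than $\eta$ has height less than $\eta$. Note that $\eta$ is then also a closure point of each of these iterates.

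\begin{lemma}\label{lemma:Boundedness}
 Let $W$ be an inner model of $\ZFC$ and let $\eta<\omega_1$ be an uncountable cardinal of $W$.
 \begin{enumerate}[leftmargin=0.9cm]
  \item If $a\in\HH{\eta}^W$ and a set of codes for well-orderings is $\Sigma^1_1$, uniformly in codes for $a$, then the order-types of its elements are bounded below $\eta$.
  \item The ordinal $\eta$ is a closure point of every iterable system in $\HH{\eta}^W$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Let $g$ be $\Col{\omega}{{\rm tc}(\{a\})}$-generic over $\VV$ and let $x\in W[g]$ be a code for $a$. By $\Pi^1_1$-absoluteness, the given definition still defines a set of well-orderings in $\VV[g]$. By $\Sigma^1_1$-boundedness, their order-types are less than $\omega_1^{\rm CK}(x)<\omega_1^{W[g]}\leq\eta$.

 (2) Given $\xi<\eta$, apply (1) with $a=\langle M,e,\xi\rangle$ to the linear orders that are isomorphic to the ordinals of the last model of an iteration of $\langle M,e\rangle$ of length $\xi$.
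\end{proof}

\begin{definition}
 A \emph{frame} is a triple $\langle T,\kappa,\calU\rangle$ such that $\kappa$ is an uncountable regular cardinal, $T$ is a discrete unbounded subset of $\kappa$ consisting of measurable cardinals, and $\calU$ consists of one normal measure on each element of $T$ and at most one normal measure on $\kappa$. The frame is \emph{active} if $\calU$ contains a measure on $\kappa$.
\end{definition}

The following lemma is our version of the iteration in \cite[Section 3.1]{Welch}.

\begin{lemma}\label{lemma:Matching}
 Let $M$ be a transitive model of $\ZFC$ and let $\langle T,\kappa,\calU\rangle$ be a frame in $M$.
 \begin{enumerate}[leftmargin=0.9cm]
  \item Assume that $M$ is countable, the frame is active and $\langle M,\calU\rangle$ is iterable. Let $X\in[\omega_1]^{\omega_1}$ be a discrete set of closure points of $\langle M,\calU\rangle$. Then for club many $\beta<\omega_1$, there is a linear iteration $\map{j}{M}{N}$ of length at most $\beta$, with increasing critical points, such that $j(\kappa)=\beta$ and $j(T)=X\cap\beta$.
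  \item Assume that $M$ is an inner model and $\kappa$ is regular in $\VV$. Let $X\in[\kappa]^\kappa$ be discrete, and assume that every $\eta\in X$ is a limit point of $T$ and a closure point of $\langle\VV_\theta^M,\calU\cap\VV_\theta^M\rangle$ for all $\theta\in T\cap\eta$. Then there is a linear iteration $\map{j}{M}{N}$ with $j(\kappa)=\kappa$ and $j(T)=X$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 We define an iteration, of length $\omega_1$ in case (1) and of length $\kappa$ in case (2). Write $T_\xi=j_{0,\xi}(T)$ and $\kappa_\xi=j_{0,\xi}(\kappa)$. If $T_\xi\nsubseteq X$, set $\mu_\xi=\min(T_\xi\setminus X)$. If $T_\xi\subseteq X$ and we are in case (1), set $\mu_\xi=\kappa_\xi$. At stage $\xi$, we apply the measure on $\mu_\xi$ in $j_{0,\xi}(\calU)$.

 \begin{claim*}
  For every $\eta\in X$, there is an ordinal $\rho$ such that for all $\xi<\eta$, the ordinal $\mu_\xi$ is defined and $\mu_\xi\leq j_{0,\xi}(\rho)<\eta$.
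 \end{claim*}

 \begin{proof}[Proof of the Claim]
  In case (1), take $\rho=\kappa$. In case (2), the discreteness of $X$ allows us to choose $\rho<\theta$ in $T\cap\eta$ with $X\cap\eta\subseteq\rho$. If the statement holds below $\xi<\eta$, then the first $\xi$ steps restrict to an iteration of $\langle\VV_\theta^M,\calU\cap\VV_\theta^M\rangle$. Hence $\rho\leq j_{0,\xi}(\rho)<\eta$, and so $j_{0,\xi}(\rho)\in T_\xi\setminus X$.
 \end{proof}

 \begin{claim*}
  The ordinals $\mu_\xi$ are strictly increasing and $T_\xi\cap\mu_\xi=X\cap\mu_\xi$ for all $\xi$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Assume that this holds below $\xi$. For $\zeta<\xi$, we have $\mu_\zeta\notin X\cup T_{\zeta+1}$. Indeed, if $\mu_\zeta\in T_\zeta$, then $\mu_\zeta\notin X$ by definition, and $T_{\zeta+1}\cap j_{\zeta,\zeta+1}(\mu_\zeta)=T_\zeta\cap\mu_\zeta$ because this set is bounded in $\mu_\zeta$. If $\mu_\zeta=\kappa_\zeta$, then $\mu_\zeta$ is a limit point of the discrete sets $X$ and $T_{\zeta+1}$. It follows that $T_\xi$ and $X$ agree below $\nu=\sup_{\zeta<\xi}(\mu_\zeta+1)$, and therefore $\xi\leq\nu\leq\mu_\xi$.

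  By definition, $T_\xi\cap\mu_\xi\subseteq X$. It remains to show that every $\eta\in X$ with $\nu\leq\eta<\mu_\xi$ is in $T_\xi$. The previous claim implies $\eta\leq\xi$, so $\eta=\nu=\xi$. Pick $\sigma<\eta$ with $X\cap\eta\subseteq\sigma$. For $\sigma<\zeta<\eta$, the induction hypothesis gives $T_\zeta\cap\mu_\zeta\subseteq\sigma<\mu_\zeta$, and hence $\mu_\zeta=\min(T_\zeta\setminus\sigma)$. Thus $j_{\zeta,\zeta'}(\mu_\zeta)=\mu_{\zeta'}$ whenever $\sigma<\zeta<\zeta'<\eta$. As these ordinals are the critical points, $j_{\zeta,\eta}(\mu_\zeta)$ is their supremum $\eta$. So $\eta\in T_\eta$.
 \end{proof}

 In case (1), suppose that $\mu_\xi\in T_\xi$ for stationarily many $\xi$. Since all models are countable, Fodor's Lemma yields such a $\xi$ with $j_{\xi,\zeta}(\mu_\xi)=\mu_\zeta$ for unboundedly many $\zeta<\omega_1$. The set $T_\xi\cap\mu_\xi$ is bounded in $\mu_\xi$, so $X\cap\mu_\zeta=j_{\xi,\zeta}(T_\xi\cap\mu_\xi)=X\cap\mu_\xi$ for these $\zeta$. This is impossible, because $X$ is unbounded. Hence there is a club $E$ such that $\mu_\xi=\kappa_\xi$, and thus $T_\xi=X\cap\kappa_\xi$, for all $\xi\in E$. Since $\kappa_\xi$ is the critical point at these stages, the map $\xi\mapsto\kappa_\xi$ is continuous on $E$. The image of $E$ is the desired club.

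 In case (2), set $j=j_{0,\kappa}$. Then $j(T)\cap\kappa=X$. If $\rho$ is a limit point of $T_\xi$ that is regular in $M_\xi$, then no image of $\rho$ is ever a critical point, and so all $j_{\xi,\zeta}$ are continuous at $\rho$. The ordinals $\rho$ chosen in the first claim are unbounded in $\kappa$, so continuity at $\kappa$ gives $\kappa_\xi=\kappa$ for all $\xi<\kappa$. If $\kappa<j(\kappa)$, then $\kappa=j_{\xi,\kappa}(\rho)$ for some $\xi,\rho<\kappa$. By elementarity, $\rho$ is a regular limit point of $T_\xi$ in $M_\xi$. Then $j_{\xi,\kappa}[\rho]$ is cofinal in $\kappa$, contradicting the regularity of $\kappa$.
\end{proof}

\section{Definable partitions of countable sets}\label{section:Countable}

In this section and the next, we work with the hypothesis
\begin{equation}\tag{M}
 \textit{$M_1^\#(A)$ exists for every $A\subseteq\omega_1$.}
\end{equation}
Both (i) and (iii) imply (M) (see \cite[Section 1 and Theorem 2.1]{LSS}).

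\begin{theorem}\label{theorem:Countable}
 If {\rm(M)} holds, then $\omega_1$ has the $\bS$-club property of every countable exponent.
\end{theorem}

Assume (M) and fix a real $z$. Let $\theta$ be the critical point of the top extender of $M_1^\#(z)$ and set $R_z=\VV_\theta^{M_1(z)}$. This model is countable, $\theta$ is inaccessible in $M_1(z)$, and $R_z$ has a Woodin cardinal $\delta_z$. Among the cardinals of $R_z$ that carry a total measure on the extender sequence, let $\kappa_z<\delta_z$ be the least one that is a limit of such cardinals, and let $T_z$ be the set of the smaller ones. With the set $\calU_z$ of the corresponding measures of order zero, we obtain an active frame in $R_z$. The system $\langle R_z,\calU_z\rangle$ is iterable by Lemma \ref{lemma:Iterability}. Fix a real $y_z$ coding $R_z$ and define
$$C_z ~ = ~ \Set{\eta<\omega_1}{\textit{$\eta$ is an uncountable cardinal in $\LL[y_z]$}}.$$
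Since $y_z^\#$ exists, $C_z$ is a club. By Lemma \ref{lemma:Boundedness}, it consists of closure points of $\langle R_z,\calU_z\rangle$.

The next lemma records the well-known correctness properties of $M_1(z)$.

\begin{lemma}\label{lemma:Correctness}
 Let $\map{j}{R_z}{N}$ be an iteration of $\langle R_z,\calU_z\rangle$ of countable length.
 \begin{enumerate}[leftmargin=0.9cm]
  \item If $g$ is $\Col{\omega}{j(\delta_z)}$-generic over $N$, then $\HH{\omega_1}^{N[g]}\prec_{\Sigma_1}\HH{\omega_1}$.
  \item Assume that the critical points of the iteration increase. Let $\psi$ be a $\Sigma_2$-formula and let $p\in\HH{\omega_1}^{R_z}$. Then $\HH{\omega_1}\models\psi(j(T_z),p)$ if and only if $\Col{\omega}{\delta_z}$ forces over $R_z$ that $\HH{\omega_1}\models\psi(T_z,p)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) The iteration extends to $M_1(z)$. So $N[g]$ is a rank initial segment of an inner model, and Shoenfield absoluteness applies.

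 (2) The implication from right to left follows from elementarity and (1). For the converse, let $x$ be a real that codes $j(T_z)$ and a witness for $\psi(j(T_z),p)$. The given iteration induces a normal iteration of $M_1^\#(z)$. By Woodin's genericity theorem (see \cite[Theorem 7.14]{Steel}), it can be continued by a countable iteration tree with critical points above $j(\kappa_z)$ that makes $x$ generic for the extender algebra. This gives an elementary embedding $\map{k}{N}{N'}$ that fixes $j(T_z)$ and $p$, and a $\Col{\omega}{k(j(\delta_z))}$-generic filter $g$ over $N'$ with $x\in N'[g]$. By downwards absoluteness of $\Pi_1$-formulas, $\psi(j(T_z),p)$ holds in $\HH{\omega_1}^{N'[g]}$. Now use the homogeneity of the collapse and the elementarity of $k\circ j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Countable}]
 Let $\alpha,\gamma<\omega_1$ and let $\map{c}{[\omega_1]^\alpha}{\gamma}$ be $\Sigma_1(\omega_1,z)$-definable. We may assume that $z$ is a real that codes $\alpha$ and $\gamma$. By \cite[Lemma 3.3]{LSS}, (M) implies that all $\Sigma_1(\omega_1,z)$-definable sets of reals are $\Sigma^1_3(z)$. Hence the statement ``the first $\alpha$ elements of $t$ form a set of colour $i$'' is expressed in $\HH{\omega_1}$ by a $\Sigma_2$-formula $\psi(t,\langle z,\alpha,i\rangle)$.

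 Given a discrete $s\in[C_z]^\alpha$, end-extend it to a discrete $X\in[C_z]^{\omega_1}$. Lemma \ref{lemma:Matching} yields an iteration $\map{j}{R_z}{N}$ with increasing critical points such that $s$ is an initial segment of $j(T_z)$. By Lemma \ref{lemma:Correctness}, $c(s)=i$ holds if and only if $\psi(T_z,\langle z,\alpha,i\rangle)$ is forced over $R_z$ to hold in $\HH{\omega_1}$. This condition does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}(2)]
 Only (iv) remains, and we argue as in \cite[Section 5]{Luecke}. Under (iv), $\AD$ holds in $\LL(\RRR)$ and $\HH{\omega_2}$ is contained in a $\PPP_{max}$-extension of $\LL(\RRR)$. Let $c$ be as in the previous proof. The homogeneity of $\PPP_{max}$ implies $c\in\LL(\RRR)$. For each $i<\gamma$, Martin's theorem (see \cite[Section 2]{Jackson}) provides a club such that the truth value of $c(s)=i$ is the same for all its discrete subsets $s$ of order-type $\alpha$ that have uniform cofinality $\omega$. Every countable set of countable limit ordinals has uniform cofinality $\omega$. So the limit ordinals in the intersection of these clubs form a homogeneous club.
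\end{proof}

\section{Definable partitions of uncountable sets}\label{section:Uncountable}

We now turn to the exponent $\omega_1$. We use $\Diamond$ only through the following notion.

\begin{definition}
 A club $D$ in $\omega_1$ is \emph{sparse} if for every $A\subseteq\omega_1$, there are stationarily many $\alpha<\omega_1$ such that all elements of $D$ above $\alpha$ are cardinals in $\LL[A\cap\alpha]$.
\end{definition}

\begin{theorem}\label{theorem:Uncountable}
 Assume that {\rm(M)} holds and $D$ is a sparse club. Let $z$ be a real, let $p\in\HH{\omega_1}^{R_z}$ and let $\varphi$ be a $\Sigma_1$-formula. If $\varphi(Z,\omega_1,p)$ holds for some discrete $Z\in[C_z\cap D]^{\omega_1}$, then $\varphi(X,\omega_1,p)$ holds for every discrete $X\in[C_z]^{\omega_1}$. In particular, $\omega_1$ has the $\bS$-club property of exponent $\omega_1$.
\end{theorem}

The key step is to find a generic embedding that continues $Z$ with a set of measurable cardinals of the ground model. We use the following facts about Woodin's countable stationary tower $\QQQ_{{<}\delta}$ at a Woodin cardinal $\delta$ (see \cite[Section 2.7]{LarsonTower}). For $\omega_1\leq\lambda<\delta$, every stationary set $a$ of countable subsets of $\VV_\lambda$ is a condition. A generic filter containing $a$ induces an elementary embedding $j$ of $\VV$ into a transitive class with critical point $\omega_1^\VV$, $j(\omega_1^\VV)=\delta$ and $j[\VV_\lambda]\in j(a)$.

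\begin{lemma}\label{lemma:Extender}
 Let $\delta$ be a Woodin cardinal and let $\langle T,\kappa,\calU\rangle$ be an active frame with $\kappa<\delta$. If $D$ is a sparse club and $Z\in[D]^{\omega_1}$ is discrete, then some partial order adds an extender $E$ over $\VV$ with well-founded ultrapower such that the ultrapower embedding $j_E$ has critical point $\omega_1^\VV$ and satisfies
 $$j_E(\omega_1^\VV)=\kappa\quad\text{and}\quad j_E(Z)=Z\cup T.$$
\end{lemma}

\begin{proof}
 Fix inaccessible cardinals $\lambda$ and $\lambda'$ with $\kappa<\lambda<\lambda'<\delta$. Let $a$ be the set of all countable $Y\prec\VV_\lambda$ with $\kappa,T\in Y$ whose transitive collapse map $\pi_Y$ has the following properties:
 \begin{enumerate}[label=(\alph*),leftmargin=0.9cm]
  \item $\pi_Y(T)=Z\cap[Y\cap\omega_1,\pi_Y(\kappa))$.
  \item $\pi_Y(\kappa)$ is closed under all functions $\map{f}{[\omega_1]^{{<}\omega}}{\omega_1}$ in $Y$.
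 \end{enumerate}

 \begin{claim*}
  The set $a$ is stationary.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Fix $\map{F}{[\VV_\lambda]^{{<}\omega}}{\VV_\lambda}$. Let $h$ be a bijection between $\omega_1$ and an elementary submodel of $\VV_{\lambda'}$ that contains $F,Z,T,\kappa,\calU,\lambda$ and all countable ordinals. Let $A\subseteq\omega_1$ code the relation $h(\xi)\in h(\zeta)$ by G\"odel pairing. For club many $\alpha$, the set $h[\alpha]$ is an elementary submodel of $\VV_{\lambda'}$ that contains these parameters, meets $\omega_1$ in $\alpha$ and is coded by $A\cap\alpha$. Choose such an $\alpha$ for which all elements of $D$ above $\alpha$ are cardinals in $\LL[A\cap\alpha]$. Let $\map{\sigma}{M}{\VV_{\lambda'}}$ be the inverse of the transitive collapse of $h[\alpha]$, and let $\langle\bar T,\bar\kappa,\bar\calU\rangle$ be the preimage of the frame.

  For every iteration $\map{k}{M}{N}$ of $\langle M,\bar\calU\rangle$ of countable length, there is an elementary $\map{\tau}{N}{\VV_{\lambda'}}$ with $\tau\circ k=\sigma$. This is the usual realization argument: if $\tau_\xi$ is given and the measure $U$ is applied, choose $\nu\in\bigcap\tau_\xi[U]$ and set $\tau_{\xi+1}([f]_U)=\tau_\xi(f)(\nu)$. In particular, $\langle M,\bar\calU\rangle$ is iterable. Since $\alpha$ is a limit point of $Z$, we have $\alpha\notin Z$. So, by Lemma \ref{lemma:Boundedness} with $W=\LL[A\cap\alpha]$, the set $Z\setminus\alpha$ consists of closure points of $\langle M,\bar\calU\rangle$.

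  Lemma \ref{lemma:Matching} now yields an ordinal $\beta<\omega_1$ that is closed under all $\map{f}{[\omega_1]^{{<}\omega}}{\omega_1}$ in $h[\alpha]$, and an iteration $\map{k}{M}{N}$ with $k(\bar\kappa)=\beta$ and $k(\bar T)=Z\cap[\alpha,\beta)$. Take $\tau$ as above and set $Y=\tau[N]\cap\VV_\lambda$. Then $Y\prec\VV_\lambda$ is closed under $F$, and $\pi_Y$ is the restriction of $\tau^{-1}$. Since $\VV_{\alpha+\omega}^M=\VV_{\alpha+\omega}^N$ is fixed pointwise by $k$, the sets $Y$ and $h[\alpha]$ have the same intersection with $\VV_{\omega_1+\omega}$. Hence $Y\in a$.
 \end{proof}

 Force with $\QQQ_{{<}\delta}$ below $a$ and let $j$ be the generic embedding. The transitive collapse map of $j[\VV_\lambda]$ is the inverse of $j$. Therefore $j[\VV_\lambda]\in j(a)$ means that $j(Z)\cap\kappa=Z\cup T$ and that $\kappa$ is closed under $j(f)$ for all $\map{f}{[\omega_1^\VV]^{{<}\omega}}{\omega_1^\VV}$ in $\VV$.

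 Let $E$ be the extender of length $\kappa$ derived from $j$. Since $\kappa<j(\omega_1^\VV)$, its measures concentrate on finite subsets of $\omega_1^\VV$. The factor map $k([b,f]_E)=j(f)(b)$ shows that the ultrapower is well-founded, and $k$ is the identity on $\kappa$. By the closure of $\kappa$, the map $k$ sends all ordinals below $j_E(\omega_1^\VV)$ into $\kappa$. It follows that $j_E(\omega_1^\VV)=\kappa$ and $j_E(Z)=j(Z)\cap\kappa=Z\cup T$.
\end{proof}

We next consider countable models of the conclusion of this lemma.

\begin{definition}
 A \emph{template} for a countable set of ordinals $s$ is a countable iterable system of the form $\langle P,\calU\oplus e\rangle$ such that $s\in P$ and the following statements hold in $P$ for some $T$ and $\kappa$:
 \begin{enumerate}[leftmargin=0.9cm]
  \item $s$ is an unbounded subset of $\omega_1$, and $\langle T,\kappa,\calU\rangle$ is an active frame.
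  \item The embedding given by $e$ is forced to have critical point $\omega_1^P$, to send $\omega_1^P$ to $\kappa$ and to send $s$ to $s\cup T$.
 \end{enumerate}
\end{definition}

By alternating the two kinds of ultrapowers, we can prescribe the image of $s$ completely.

\begin{lemma}\label{lemma:Following}
 Let $\langle P,\calU\oplus e\rangle$ be a template for $s$. Let $X\in[\omega_1]^{\omega_1}$ be a discrete set such that $X\cap\omega_1^P=s$ and all other elements of $X$ are closure points of the template. Then there is an iteration $\map{j}{P}{P^*}$ with $P^*$ transitive, $j(\omega_1^P)=\omega_1$ and $j(s)=X$.
\end{lemma}

\begin{proof}
 We build the iteration in $\omega_1$ rounds. After $\nu$ rounds, we will have an iteration $\map{k_\nu}{P}{P_\nu}$ with $k_\nu(s)=X\cap\alpha_\nu$, where $\alpha_\nu=\omega_1^{P_\nu}$. The ordinals $\alpha_\nu$ will be strictly increasing, and round $\nu$ will have length at most $\alpha_{\nu+1}+1$ and will fix $\alpha_\nu$ pointwise. Start with $P_0=P$ and take direct limits at limit stages. At a limit stage, $\alpha_\nu$ is the supremum of its predecessors and $k_\nu(s)$ is the union of the earlier images, as required.

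 Suppose that $k_\nu$ is given. Then $\alpha_\nu$ is a limit point of $X$, so $\alpha_\nu\notin X$. The iteration built so far has length at most $(\alpha_\nu+1)\cdot\alpha_\nu$, which is less than every element of $X\setminus\alpha_\nu$. These elements are therefore closure points of $\langle P_\nu,k_\nu(\calU)\rangle$. By Lemma \ref{lemma:Matching}, there are $\beta<\omega_1$ and a linear iteration $\map{k}{P_\nu}{N}$ of length at most $\beta$ that sends $k_\nu(\kappa)$ to $\beta$ and $k_\nu(T)$ to $X\cap[\alpha_\nu,\beta)$. It fixes $\alpha_\nu$ and $X\cap\alpha_\nu$. Since $N$ is countable, we can choose a generic filter over $N$ and form the ultrapower $P_{\nu+1}$ of $N$ given by the image of $e$. By elementarity, this step sends $\alpha_\nu$ to $\beta$ and $X\cap\alpha_\nu$ to $X\cap\beta$. This completes the round.

 The final direct limit $P^*=P_{\omega_1}$ is well-founded, because every countable subset of it lies in the image of an earlier model.
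\end{proof}

\begin{lemma}\label{lemma:Templates}
 Assume {\rm(M)}. Let $D$ be a sparse club, let $Z\in[D]^{\omega_1}$ be discrete, and let $\varphi(Z,\omega_1,p)$ be a true $\Sigma_1$-statement with $p\in\HH{\omega_1}$. Then for club many $\beta<\omega_1$, there is a template for $Z\cap\beta$ whose model $P$ satisfies $p\in\HH{\omega_1}^P$ and $P\models\varphi(Z\cap\beta,\beta,p)$.
\end{lemma}

\begin{proof}
 Choose $A\subseteq\omega_1$ such that $\LL[A]$ computes $\omega_1$ correctly, contains $D$, $Z$ and a real coding $p$, and satisfies $\varphi(Z,\omega_1,p)$. The model $M_1(A)$ has the form $\LL[b]$ for a set of ordinals $b$ whose sharp exists. It has a Woodin cardinal, and hence an active frame $\langle T,\kappa,\calU\rangle$ below this cardinal. The club $D$ is sparse in $\LL[b]$, because stationarity is downwards absolute. Let $e\in\LL[b]$ be the pair obtained from Lemma \ref{lemma:Extender} in $\LL[b]$. Let $\theta$ be an inaccessible cardinal of $\LL[b]$ such that all these objects are in $Q=\VV_\theta^{\LL[b]}$.

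 Take a large regular $\Theta$ and a countable $Y\prec\HH{\Theta}$ that contains $b^\#$, $Q$ and all objects mentioned. Let $\pi$ be the transitive collapse of $Y$ and set $\beta=Y\cap\omega_1$. Then $\pi(Z)=Z\cap\beta$, $\pi(p)=p$ and $\pi(b^\#)=\pi(b)^\#$. So the images of our objects satisfy the same formulas in $\LL[\pi(b)]$ as the objects themselves do in $\LL[b]$. In particular, $\langle\LL[\pi(b)],\pi(\calU\oplus e)\rangle$ is a system and $P=\pi(Q)$ is a rank initial segment of $\LL[\pi(b)]$ of inaccessible height. By Lemma \ref{lemma:Iterability}, $\langle P,\pi(\calU\oplus e)\rangle$ is iterable. The other requirements follow from elementarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Uncountable}]
 Let $\psi(s,p)$ state that there is a template for $s$ whose model $P$ satisfies $p\in\HH{\omega_1}^P$ and $P\models\varphi(s,\omega_1^P,p)$. Iterability is $\Pi_1$ over $\HH{\omega_1}$, so $\psi$ is $\Sigma_2$ over $\HH{\omega_1}$. By Lemmas \ref{lemma:Templates} and \ref{lemma:Matching}, some initial segment of $Z$ satisfies $\psi$ and is the image of $T_z$ under a countable iteration of $R_z$ with increasing critical points. By Lemma \ref{lemma:Correctness}, $\Col{\omega}{\delta_z}$ forces over $R_z$ that $\HH{\omega_1}\models\psi(T_z,p)$.

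 Now let $X\in[C_z]^{\omega_1}$ be discrete. Use Lemma \ref{lemma:Matching} to find $\beta<\omega_1$ and an iteration $\map{k}{R_z}{N}$ of length at most $\beta$ with $k(\kappa_z)=\beta$ and $k(T_z)=X\cap\beta$. Note that $\beta\notin X$. Let $g$ be $\Col{\omega}{k(\delta_z)}$-generic over $N$. Then $\HH{\omega_1}^{N[g]}$ contains a witness $\langle P,d\rangle$ for $\psi(X\cap\beta,p)$. By Lemma \ref{lemma:Correctness}(1), it is also a witness in $\VV$. We have $\omega_1^P=\beta$.

 \begin{claim*}
  Every $\eta\in C_z$ above $\beta$ is a closure point of $\langle P,d\rangle$.
 \end{claim*}

 \begin{proof}[Proof of the Claim]
  Consider all pairs $\langle P',d'\rangle$ for which there are an iteration $\map{k'}{R_z}{N'}$ of $\langle R_z,\calU_z\rangle$ of length at most $\beta$ and a $\Col{\omega}{k'(\delta_z)}$-generic filter $g'$ over $N'$ such that $\langle P',d'\rangle$ is a countable iterable system in $N'[g']$. By Lemma \ref{lemma:Correctness}(1), all these systems are iterable in $\VV$. Fix $\xi<\eta$, and consider the linear orders isomorphic to the ordinals of the last model of an iteration of length $\xi$ of one of these systems. They are well-orderings, and the set of their codes is $\Sigma^1_1$ in codes for $\langle R_z,\calU_z,\delta_z,\beta,\xi\rangle\in\HH{\eta}^{\LL[y_z]}$. By Lemma \ref{lemma:Boundedness}(1), their order-types are less than $\eta$.
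 \end{proof}

 Lemma \ref{lemma:Following} now gives an iteration $\map{j}{P}{P^*}$ with $j(\beta)=\omega_1$ and $j(X\cap\beta)=X$. Since $j(p)=p$, the statement $\varphi(X,\omega_1,p)$ holds in the transitive model $P^*$, and hence in $\VV$.

 For the last assertion, let $\map{c}{[\omega_1]^{\omega_1}}{\gamma}$ be $\Sigma_1(\omega_1,w)$-definable with $\gamma<\omega_1$ and $w\in\HH{\omega_1}$. Take a real $z$ coding $w$ and $\gamma$, and any discrete $Z\in[C_z\cap D]^{\omega_1}$. Applying the above with $p=\langle w,c(Z)\rangle$, we see that $C_z$ is homogeneous for $c$.
\end{proof}

It remains to find sparse clubs. In the next result, the partial order may be trivial.

\begin{proposition}\label{proposition:Sparse}
 Assume $\Diamond$. If $\PPP$ is proper and there is a measurable cardinal greater than $\vert\PPP\vert$, then $\PPP$ forces that there is a sparse club.
\end{proposition}

\begin{proof}
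 We may assume that the domain of $\PPP$ is a cardinal. Let $\seq{A_\alpha}{\alpha<\omega_1}$ be a $\Diamond$-sequence. Let $D$ be the set of all limit ordinals $\eta<\omega_1$ that are cardinals in $\LL[A_\alpha]$ for all $\alpha<\eta$. Since every real has a sharp, $D$ is a club.

 Let $G$ be $\PPP$-generic over $\VV$ and let $A=\dot A^G\subseteq\omega_1$ for a nice name $\dot A$. In $\VV$, choose a bounded subset $b$ of the measurable cardinal with $\PPP,\dot A\in\LL[b]$, and a large regular $\Theta$. Let $S$ be the set of all countable $Y\prec\HH{\Theta}$ containing $b^\#$, $\PPP$ and $\dot A$ whose $\in$-relation is isomorphic to the relation coded by $A_{Y\cap\omega_1}$. Coding submodels of size $\omega_1$ as in the proof of Lemma \ref{lemma:Extender}, we see that $\Diamond$ makes $S$ stationary. By properness, $S$ remains stationary in $\VV[G]$. So in $\VV[G]$, there are stationarily many $\alpha$ of the form $Y\cap\omega_1$, where $Y\in S$ and $G\cap Y$ meets every dense subset of $\PPP$ in $Y$.

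 Fix such $\alpha$ and $Y$, and let $\map{\pi}{Y}{M}$ be the transitive collapse. Then $g=\pi[G\cap Y]$ is generic over $M$ and $A\cap\alpha=\pi(\dot A)^g$. Since $\pi(b)^\#\in M$, all subsets of $\pi(\PPP)$ in $\LL[\pi(b)]$ are in $M$. Hence $g$ is generic over $\LL[\pi(b)]$. If $\eta\in D$ is greater than $\alpha$, then $\eta$ is a cardinal in $\LL[A_\alpha]\supseteq\LL[\pi(b)]$ and $\eta$ exceeds the height of $M$. Thus $\eta$ remains a cardinal in $\LL[\pi(b)][g]\supseteq\LL[A\cap\alpha]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}(1)]
 Assumption (i) implies (M), and Proposition \ref{proposition:Sparse} provides a sparse club. So Theorem \ref{theorem:Uncountable} applies.
\end{proof}

\section{Failures of the club property}\label{section:Failures}

We now show that the exponents in Theorem \ref{theorem:Main} are optimal. Under (iii) and (iv), the strong partition relation fails as badly as possible for colourings by reals.

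\begin{theorem}\label{theorem:Failure}
 If {\rm(iii)} or {\rm(iv)} holds, then there is a $\Sigma_1(\omega_1)$-definable function $\map{c}{[\omega_1]^{\omega_1}}{\POT{\omega}}$ that maps $[H]^{\omega_1}$ onto $\POT{\omega}$ for every uncountable $H\subseteq\omega_1$.
\end{theorem}

Theorem \ref{theorem:Main}(3) follows by colouring $X$ according to whether $0\in c(X)$. Let $\calK$ be the set of all subsets of $\omega_1$ that are constructible from a real. The proof uses only the following three statements.
\begin{enumerate}[label=(\alph*),leftmargin=0.9cm]
 \item Every real has a sharp.
 \item Every club in $\omega_1$ has a club subset in $\calK$.
 \item Woodin's principle $\psi_{\rm AC}$: for all bistationary $S,S'\subseteq\omega_1$, there is a bijection $h$ from $\omega_1$ onto an ordinal such that, for club many $\alpha$, we have $\alpha\in S'$ if and only if $\otp{h[\alpha]}\in S$.
\end{enumerate}
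Under (iv), these are standard properties of the $\PPP_{max}$-extension (see \cite[Chapters 4 and 5]{Woodin} and \cite{LarsonPmax}). Under (iii), statement (a) follows from (M). Moreover, (iii) implies both $\psi_{\rm AC}$ and \emph{admissible club guessing} (see Doebler and Schindler \cite{DS}). The latter says that every club contains all countable $x$-admissible ordinals for some real $x$, and this implies (b).

The next proof follows a classical analysis of subsets of $\omega_1$ by indiscernibles, which goes back to Kunen (compare \cite{Kechris}).

\begin{lemma}\label{lemma:Kunen}
 Assume {\rm(a)} and {\rm(b)}. If $X\in\POT{\omega_1}\setminus\calK$, then for some real $x$, the model $\LL[X,x]$ contains a subset of $\omega_1$ that is bistationary in $\VV$.
\end{lemma}

\begin{proof}
 Let $X\subseteq\omega_1$ and assume that there is no such real. We show that $X\in\calK$.

 First, every $\map{f}{[\omega_1]^k}{2}$ that lies in some $\LL[X,x]$ has a homogeneous club. This is proved by induction on $k$. Given $f$ on $[\omega_1]^{k+1}$, our assumption and a diagonal intersection yield a club $C$ such that, for $a\in[C]^k$, the value $f(a\cup\{\beta\})$ is the same for all $\beta\in C$ above $a$. By (b), we may take $C\in\calK$. The function that sends $a\in[\omega_1]^k$ to $f(a\cup\{\beta\})$, for the least $\beta\in C$ above $a$, then lies in some $\LL[X,x']$, and the induction hypothesis applies to it.

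 For a real $x$, let $I_x$ be the set of countable Silver indiscernibles for $\LL[x]$, and let $\mathfrak L_x$ be the structure $\LL_{\omega_\omega}[x]$ with constants for $x,\omega_1,\omega_2,\ldots$ and its canonical Skolem functions. By (a) and (b), every club contains $I_x$ for all $x$ in a Turing cone. So we can choose reals $x_n$ such that $x_n^\#$ is recursive in $x_{n+1}$ and, for every term $\tau$, the truth value of $\tau^{\mathfrak L_{x_n}}(a)\in X$ is the same for all increasing tuples $a$ from $I_{x_{n+1}}$. Let $B$ be the set of pairs $\langle n,\tau\rangle$ for which this value is true.

 Well-order the finite sets of ordinals by putting $a$ before $a'$ if $\max(a\triangle a')\in a'$. Given $\eta<\omega_1$, let $a_n$ be the least finite subset of $\omega_1$ from which $\eta$ is definable in $\mathfrak L_{x_n}$. Then $a_n\subseteq I_{x_n}$, since every countable ordinal outside $I_{x_n}$ is definable in $\mathfrak L_{x_n}$ from smaller ordinals. The sequence of the $a_n$ is non-increasing, so $a_n=a_{n+1}\subseteq I_{x_{n+1}}$ for some $n$. It follows that
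 $$X ~ = ~ \Set{\tau^{\mathfrak L_{x_n}}(a)}{\langle n,\tau\rangle\in B,\ \textit{$a$ is an increasing tuple from $I_{x_{n+1}}$}}.$$
 The right side can be computed in $\LL[w]$ for any real $w$ that codes $B$ and $\seq{x_n^\#}{n<\omega}$.
\end{proof}

Under (iv), the next lemma also follows from Woodin's analysis of the subsets of $\omega_1$ in the $\PPP_{max}$-extension in \cite{Woodin}.

\begin{lemma}\label{lemma:Delta1}
 If {\rm(a)}, {\rm(b)} and {\rm(c)} hold, then both $\calK$ and $\POT{\omega_1}\setminus\calK$ are $\Sigma_1(\omega_1)$-definable.
\end{lemma}

\begin{proof}
 This is clear for $\calK$. Let $\chi(X)$ be the $\Sigma_1(\omega_1)$-statement that there are a real $x$, a set $S\subseteq\omega_1$ in $\LL[X,x]$ and bijections $h_n$ from $\omega_1$ onto ordinals, for $n<\omega$, such that the map
 \begin{equation}\label{equation:Pattern}
  \alpha ~ \longmapsto ~ \Set{n<\omega}{\otp{h_n[\alpha]}\in S}
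 \end{equation}
 is injective on a club. We show that $\chi(X)$ holds if and only if $X\notin\calK$.

 Suppose $X\notin\calK$. By Lemma \ref{lemma:Kunen}, some $\LL[X,x]$ contains a bistationary set $S$. Fix distinct sets $r_\alpha\subseteq\omega$ for $\alpha<\omega_1$, and set $S_n=\Set{\alpha}{n\in r_\alpha}$. If $S_n$ is bistationary, let $h_n$ be given by (c) for $S$ and $S_n$. Otherwise, let $h_n$ be the identity. There is a club on which all the equivalences given by (c) hold and membership in each of the remaining $S_n$ is constant. The map \eqref{equation:Pattern} is injective on this club.

 Suppose $X\in\calK$ and let $S\subseteq\omega_1$ lie in some $\LL[X,x]$. Then $S\in\calK$. By (a), there are a real $y$ and a formula $\phi$ with $S=\Set{\xi<\omega_1}{\LL[y]\models\phi(\xi,y,\omega_1)}$. Let $\map{h}{\omega_1}{\eta}$ be a bijection. Take a large regular $\Theta$ and a countable $Y\prec\HH{\Theta}$ containing $h$ and $y^\#$, with transitive collapse $\pi$. Then $\pi(\eta)=\otp{h[Y\cap\omega_1]}$, and $\pi(\omega_2)$ is a Silver indiscernible for $\LL[y]$ above $\pi(\eta)$. Hence, in $\LL[y]$,
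 $$\phi(\eta,y,\omega_2^\VV) ~ \longleftrightarrow ~ \phi(\pi(\eta),y,\pi(\omega_2^\VV)) ~ \longleftrightarrow ~ \phi(\pi(\eta),y,\omega_1^\VV).$$
 The first statement does not depend on $Y$. So the truth value of $\otp{h[\alpha]}\in S$ is constant on a club. Therefore every map of the form \eqref{equation:Pattern} is constant on a club, and $\chi(X)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Failure}]
 Given $X\in[\omega_1]^{\omega_1}$, let $d_X$ be the increasing enumeration of the countable limit points of $X$, and define
 $$X_n=\Set{d_X(\omega\cdot\xi+n+1)}{\xi<\omega_1}\quad\text{and}\quad c(X)=\Set{n<\omega}{X_n\in\calK}.$$
 By Lemma \ref{lemma:Delta1}, $c$ is $\Sigma_1(\omega_1)$-definable.

 Fix an uncountable $H\subseteq\omega_1$ and $r\subseteq\omega$. By (b), there is a club $E\in\calK$ of limit points of $H$. Let $e$ be its increasing enumeration. Fix a bistationary set $B$, so that $B\notin\calK$ by (a). Define $d(\omega\cdot\xi)=e(\omega\cdot\xi)$ and
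 $$d(\omega\cdot\xi+n+1) ~ = ~ \begin{cases} e(\omega\cdot\xi+2n+1) & \text{if $n\in r$ or $\xi\in B$,}\\ e(\omega\cdot\xi+2n+2) & \text{otherwise.}\end{cases}$$
 Then $d$ enumerates a club $E'\subseteq E$. For each isolated point $\beta$ of $E'$, choose a cofinal subset of $H\cap\beta$ of order-type $\omega$ that lies above $\sup(E'\cap\beta)$. The union $X\in[H]^{\omega_1}$ of these sets satisfies $d_X=d$. If $n\in r$, then $X_n\in\LL[E]$ and so $X_n\in\calK$. If $n\notin r$, then $B\in\LL[E,X_n]$ and so $X_n\notin\calK$. Thus $c(X)=r$.
\end{proof}

\begin{corollary}\label{corollary:Independence}
 Assume that a supercompact cardinal lies below a Woodin cardinal that lies below a measurable cardinal. Then there is a generic extension satisfying {\rm(i)} and $\PFA$ in which $\omega_1$ has the $\bS$-club property of exponent $\omega_1$, and there is one satisfying {\rm(i)} and $\MM$ in which it does not.
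\end{corollary}

\begin{proof}
 All partial orders used are smaller than the Woodin cardinal, so they preserve (i). For the first extension, force $\Diamond$ by adding a Cohen subset of $\omega_1$ and then force $\PFA$ with the usual proper partial order. Proposition \ref{proposition:Sparse} and Theorem \ref{theorem:Uncountable} apply. For the second, force $\MM$, which implies (iii) by \cite{FMS}.
\end{proof}

We now turn to assumption (ii). The idea of deriving measures from partition relations with infinite exponents is due to Kleinberg \cite{Kleinberg}. Here the measures will be tail filters.

\begin{proposition}\label{proposition:TwoMeasurables}
 If $\omega_1$ has the $\bS$-club property of exponent $\omega$, then there is a transitive set model of $\ZFC$ with two measurable cardinals.
\end{proposition}

\begin{proof}
 By \cite[Corollary 3.2]{Luecke}, the assumption implies that $\omega_1$ is inaccessible in $\LL[y]$ for every real $y$. For $s\in[\omega_1]^\omega$, let $F_s$ be the filter of all subsets of $\sup(s)$ that contain all but finitely many elements of $s$.

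 Fix a real $x$. If $\LL[F_s,x]$ contains a function from $\sup(s)$ to $\omega$ that is not eventually constant on $s$, let $f_s$ be the least one in the canonical well-ordering and set $c(s)=f_s(\min(s))$. Otherwise, set $c(s)=0$. By condensation, all these functions appear in $\LL_{\omega_1}[F_s,x]$, so $c$ is $\Sigma_1(\omega_1,x)$-definable. Let $s$ be contained in a homogeneous club. Deleting a proper initial segment of $s$ does not change $F_s$. So if $f_s$ existed, homogeneity would make it constant on $s$, which is absurd. Hence the restriction of $F_s$ is a non-principal countably complete ultrafilter in $\LL[F_s,x]$. This model is contained in $\LL[s,x]$ and has a measurable cardinal $\mu\leq\sup(s)$.

 Call a countable set $U$ \emph{suitable} for $s\in[\omega_1]^\omega$ if, for some $\mu$ with $\sup(s)<\mu<\omega_1$, we have $U\subseteq\POT{\mu}$ and $U\cap\LL[s,U]$ is a normal measure on $\mu$ in $\LL[s,U]$. This can be verified in $\LL_{\omega_1}[s,U]$. Applying the previous paragraph to a real coding $s$, we see that every $s$ has a suitable $U$.

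 Define $f_s$ and $c(s)$ as above, but with $\LL[F_s,U]$ in place of $\LL[F_s,x]$, where $U$ is suitable for $s$. The result does not depend on $U$. Indeed, by Kunen's argument in \cite{Kunen}, for all sufficiently large regular $\nu$, the $\nu$-th iterated ultrapower of $\LL[s,U]$ is $\LL[s,\mathcal C_\nu]$, and its measure is the restriction of the club filter $\mathcal C_\nu$ on $\nu$. The iteration map fixes $s$ and all functions from $\sup(s)$ to $\omega$. So $\LL[F_s,U]$ and $\LL[F_s,\mathcal C_\nu]$ agree on the existence and the value of $f_s$. It follows that the new function $c$ is $\Sigma_1(\omega_1)$-definable.

 Let $s$ be contained in a homogeneous club for $c$ and let $U$ be suitable for $s$. Then $U$ is suitable for all tails of $s$. As before, $\LL[F_s,U]$ has a measurable cardinal less than or equal to $\sup(s)$, and the restriction of $U$ provides a second one. Since $\omega_1$ is inaccessible in this model, its rank initial segment of height $\omega_1$ is as desired.
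\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}(4)]
 By \cite{JMMP}, L\'evy collapsing the smaller of two measurable cardinals to $\omega_1$ gives a model of (ii). So if $\ZFC+{\rm(ii)}$ proved the club property of exponent $\omega$ at $\omega_1$, then it would prove its own consistency, by Proposition \ref{proposition:TwoMeasurables}.
\end{proof}

\section{Limit cardinals}\label{section:Limits}

By \cite[Corollary 7.3]{Luecke}, regular limits of measurable cardinals have the club property for finite exponents. We show that they have it for the largest exponent, and that this survives the L\'evy collapse.

\begin{theorem}\label{theorem:Limits}
 Let $\kappa$ be a regular limit of measurable cardinals. Then $\kappa$ has the $\bS$-club property of exponent $\kappa$, both in $\VV$ and in every $\Col{\omega}{{<}\kappa}$-generic extension of $\VV$.
\end{theorem}

\begin{proof}
 Let $\map{c}{[\kappa]^\kappa}{\gamma}$ be defined by the $\Sigma_1$-formula $\varphi(X,i,\kappa,z)$, where $\gamma<\kappa$ and $z\in\HH{\kappa}$. Choose a frame $\langle T,\kappa,\calU\rangle$ with $\gamma,z\in\VV_{\min(T)}$. Set $i=c(T)$ and let $C$ be the club of limit points of $T$ below $\kappa$. For $\theta\in T$, a linear iterate of $\VV_\theta$ of length $\xi$ has cardinality at most $\max(\theta,\vert\xi\vert)$. So Lemma \ref{lemma:Matching}(2) applies to $M=\VV$ and every discrete $X\in[C]^\kappa$. It gives an elementary embedding $\map{j}{\VV}{N}$ that fixes $\kappa$, $z$ and $i$, and sends $T$ to $X$. Then $\varphi(X,i,\kappa,z)$ holds in $N$ and hence in $\VV$. So $C$ is homogeneous.

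 Now let $G$ be $\Col{\omega}{{<}\kappa}$-generic over $\VV$, and let $c$, $\varphi$, $\gamma$ and $z$ be as above in $\VV[G]$. By the L\'evy--Solovay Theorem and the factorization of the collapse, we may assume that $z\in\VV$. By homogeneity, $\varphi$ defines a function in every $\Col{\omega}{{<}\kappa}$-extension of $\VV$. Choose the frame and $C$ in $\VV$ as before and set $i=c(T)$. Again by homogeneity, $\Col{\omega}{{<}\kappa}$ forces $\varphi(T,i,\kappa,z)$ over $\VV$.

 Let $X\in[C]^\kappa$ be a discrete set in $\VV[G]$. Lemmas \ref{lemma:Iterability} and \ref{lemma:Boundedness}, applied in $\VV[G]$ to the inner model $\VV$, verify the assumptions of Lemma \ref{lemma:Matching}(2). So in $\VV[G]$, there is an iteration $\map{j}{\VV}{N}$ that fixes $\kappa$, $z$ and $i$, and sends $T$ to $X$. Let $H$ be $\Col{\omega}{{<}\kappa}$-generic over $\VV[G]$, and hence over $N$. Then $\varphi(X,i,\kappa,z)$ holds in $N[H]$. By upwards absoluteness, both $\varphi(X,i,\kappa,z)$ and $\varphi(X,c(X),\kappa,z)$ hold in $\VV[G][H]$. This model is itself a $\Col{\omega}{{<}\kappa}$-extension of $\VV$, so $c(X)=i$.
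\end{proof}

The converse holds in an inner model.

\begin{theorem}\label{theorem:LowerBound}
 If an uncountable regular cardinal $\kappa$ has the $\bS$-club property of exponent $\kappa$, then $\kappa$ is an inaccessible limit of measurable cardinals in an inner model of $\ZFC$.
\end{theorem}

\begin{proof}
 Split each $X\in[\kappa]^\kappa$ into consecutive blocks $\seq{b^X_\xi}{\xi<\kappa}$ of order-type $\omega$, and define
 $$F^X ~ = ~ \Set{\langle\xi,A\rangle}{\xi<\kappa,\ A\subseteq\sup(b^X_\xi),\ \textit{$b^X_\xi\setminus A$ is finite}}.$$
 Every bounded subset of $\kappa$ in $\LL[F^X]$ lies in $\LL_\kappa[F^X]$. To see this, put the set into an elementary submodel of a level of $\LL[F^X]$ that has size less than $\kappa$ and meets $\kappa$ in an ordinal $\beta$ closed under $\xi\mapsto\sup(b^X_\xi)$. The collapse fixes all bounded subsets of $\kappa$ in the submodel. So its range is a level, of height less than $\kappa$, of the hierarchy constructed from the part of $F^X$ with indices below $\beta$. This level belongs to $\LL_\kappa[F^X]$.

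 Let $s\subseteq\kappa$ have order-type $\omega\cdot\xi$ for some $\xi<\kappa$, and set $\nu_s=\max(\omega,\sup(s))$. We define $\map{c_s}{[\kappa]^\kappa}{\nu_s}$. Suppose that $Y$ lies above $s$ and $\LL_\kappa[F^{s\cup Y}]$ contains a function from $\sup(b^Y_0)$ to $\nu_s$ that is not eventually constant on $b^Y_0$. Then take the least such function $f$ and set $c_s(Y)=f(\min(Y))$. In all other cases, set $c_s(Y)=0$. The function $c_s$ is $\Sigma_1(\kappa,s)$-definable, so we can choose a homogeneous club $C_s$.

 By recursion, build a discrete $X\in[\kappa]^\kappa$ such that $X\setminus s\subseteq C_s$ whenever $s$ is the union of the first $\xi<\kappa$ blocks of $X$. This is possible, since each new element has to lie in fewer than $\kappa$ clubs. Fix such $\xi$ and $s$, and let $Y_n$ be $X\setminus s$ without its first $n$ elements. Then $F^{s\cup Y_n}=F^X$ for all $n<\omega$, and all $Y_n$ have the same colour under $c_s$. If some function from $\sup(b^X_\xi)$ to $\nu_s$ in $\LL[F^X]$ were not eventually constant on $b^X_\xi$, then the least such function would take the value $c_s(Y_n)$ at $\min(Y_n)$ for every $n$. It would then be constant on $b^X_\xi$, a contradiction.

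 Thus, in $\LL[F^X]$, the $\xi$-th section of $F^X$ is a non-principal $\nu_s^+$-complete ultrafilter on $\sup(b^X_\xi)$. So this model has a measurable cardinal in the interval $(\nu_s,\sup(b^X_\xi)]$. Since $\xi<\kappa$ was arbitrary and $\kappa$ is regular, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Strength}]
 Theorem \ref{theorem:Limits} produces a model of (3) from a model of (1). Statement (3) implies (2), and Theorem \ref{theorem:LowerBound} produces a model of (1) from a model of (2).
\end{proof}

\section{Open questions}\label{section:Questions}

Corollary \ref{corollary:Independence} shows that Theorem \ref{theorem:Main}(1) needs some assumption besides large cardinals. We have not identified the weakest such assumption.

\begin{question}
 Assume (i). Does the Continuum Hypothesis imply that $\omega_1$ has the $\bS$-club property of exponent $\omega_1$? Does this property imply that there is a sparse club?
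\end{question}

For countably infinite exponents, Proposition \ref{proposition:TwoMeasurables} and Theorem \ref{theorem:Limits} leave a gap in consistency strength.

\begin{question}
 Given $\omega\leq\alpha<\omega_1$, what is the consistency strength of the $\bS$-club property of exponent $\alpha$ at $\omega_1$?
\end{question}

\end{document}
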